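\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Dir}{Dir}

\begin{document}
\title[Log-concavity in the genus]{Log-concavity in the genus of Hurwitz numbers and intersection numbers of $\psi$-classes}
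\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $n$-point polynomials of the intersection numbers of $\psi$-classes, evaluated at any positive arguments, form a strictly log-concave sequence in the genus. This inequality compares three different moduli spaces of curves. We deduce it from the Alexandrov--Fenchel inequality.

We then prove that the simple Hurwitz numbers with a ramification profile of length $n$ are strictly log-concave over the whole range of genera, provided that one part of the profile exceeds a constant times $n^6$. This covers the cycle types of almost all permutations. For an arbitrary profile the inequality holds once the genus exceeds a constant times $n^2$. For monotone, strictly monotone and usual orbifold Hurwitz numbers we obtain it in fixed genus when the parts are large and comparable.
\end{abstract}

\maketitle
\tableofcontents

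\section{Introduction}

The quasi-polynomiality theorems of Kramer, Lewanski and Shadrin~\cite{KLS} describe how several kinds of Hurwitz numbers depend on the ramification profile when the genus is fixed. Here we fix the profile and let the genus vary. The topological recursion computes each genus from the previous ones, but it gives no evident inequality between them. We prove such inequalities.

Let $\vec\mu=(\mu_1,\dots,\mu_n)$ be a tuple of positive integers with sum $d$, and put $b=2g-2+n+d$. The simple Hurwitz number $h_{g;\vec\mu}$ is the number of transitive factorizations of a fixed permutation of cycle type $\vec\mu$ into $b$ transpositions, divided by $b!\,\mu_1\cdots\mu_n$. The ELSV formula~\cite{ELSV} reads
\begin{equation}\label{eq:ELSV}
h_{g;\vec\mu}=\prod_{i=1}^n\frac{\mu_i^{\mu_i}}{\mu_i!}\cdot
\int_{\Mbar_{g,n}}\frac{1-\lambda_1+\dots+(-1)^g\lambda_g}{\prod_{i=1}^n(1-\mu_i\psi_i)} .
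\end{equation}
The integral is a polynomial in $\vec\mu$, and its part of top degree is the $n$-point polynomial
\[
F_{g,n}(\vec s\,)=\int_{\Mbar_{g,n}}\frac{1}{\prod_{i=1}^n(1-s_i\psi_i)} .
\]
In genus zero these integrals equal $d^{\,n-3}$ and $|\vec s\,|^{n-3}$, where $|\vec s\,|=\sum s_i$. For $n=1,2$ we take these values as the definition.

Our first result, theorem~\ref{thm:psi}, is that
\begin{equation}\label{eq:psi}
1+\frac1{g+n-1}\ \le\ \frac{F_{g,n}(\vec s\,)^2}{F_{g-1,n}(\vec s\,)\,F_{g+1,n}(\vec s\,)}\ \le\ 1+\frac1g
\end{equation}
for all $g\ge1$, $n\ge1$ and $s_1,\dots,s_n>0$. Our second result, theorem~\ref{thm:hur}, concerns the inequality
\begin{equation}\label{eq:LC}
h_{g;\vec\mu}^2>h_{g-1;\vec\mu}\,h_{g+1;\vec\mu}.
\end{equation}
There is an absolute constant $C$ such that \eqref{eq:LC} holds for every $g\ge1$ whenever $\max_i\mu_i\ge Cn^6$. In particular, for each $n$ there are at most finitely many exceptional profiles of length $n$.

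We expect \eqref{eq:LC} to hold for all profiles with $d\ge2$, but we do not prove this. For a profile such as $(1,\dots,1)$ our argument gives it only for $g\ge Cn^2$. The constant $C$ comes from a limiting argument, and we do not compute it.

\subsection{Log-concavity}
Let us compare these statements with what is known.

Log-concavity on a single moduli space follows from the Khovanskii--Teissier inequalities and their extensions. Schmitt~\cite{Sch} used this for $\psi$-classes, and Liu and Xu~\cite{LX} for mixed integrals of $\psi$-, $\kappa$- and $\lambda$-classes; see also~\cite{Lor}. In these results the genus is fixed. So it is in the real-rootedness conjectures of Coulter, Do and Moskovsky~\cite{CDM} for monotone Hurwitz numbers and dessins d'enfants. The three terms in \eqref{eq:psi} are integrals over spaces of different dimensions, so those inequalities do not apply to them directly.

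Log-concavity in the genus has been conjectured in other enumerative problems. Gross, Robbins and Tucker~\cite{GRT} conjectured it for the embeddings of a fixed graph, and Mohar~\cite{Moh} found counterexamples. Su, Xie and Yu~\cite{SXY} conjecture it for the BPS invariants of plane curves. For Hurwitz numbers with $n=1$ it follows from the formula of Shapiro, Shapiro and Vainshtein~\cite{SSV}, since the generating function is then a power of a hyperbolic sine and has only imaginary zeros. This explanation fails for larger $n$, see remark~\ref{rem:zeros}. For the asymptotics in large genus and fixed degree we refer to~\cite{ALR} and its references. We know of no earlier proof of log-concavity in the genus for general $n$.

Our tool is an expression of the generating function as an integral over a permutohedron, which we prove in full. It is a rearrangement of the cumulant formula for free fermions, in the form used by Soshnikov~\cite{Sos}. Its scaling limit is related to the formulae of Okounkov~\cite{Ok} and Buryak~\cite{Bur} for the $n$-point function. The cancellation behind it is of the same kind as in the Harder--Narasimhan recursion for quivers~\cite{Rei}. In the limit, the genus appears as the exponent of a single concave function on a convex polytope, and the inequality of Berwald and Borell~\cite{Ber,Bor} gives \eqref{eq:psi}. We pass to Hurwitz numbers by bounding the Hodge classes in small genus and by a local limit theorem in large genus. Both estimates depend polynomially on $n$, so that their ranges overlap.

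\subsection{Organization of the paper}
In section~\ref{sec:wedge} we write connected Hurwitz numbers as sums over closed paths. In section~\ref{sec:perm} we derive the integral formula and two estimates. Section~\ref{sec:psi} proves \eqref{eq:psi}, and section~\ref{sec:hur} proves \eqref{eq:LC} in the stated ranges. Section~\ref{sec:orb} treats the three families of orbifold Hurwitz numbers of~\cite{KLS}.

\section{Semi-infinite wedge formalism}\label{sec:wedge}

We use the conventions of~\cite[section 2]{KLS}. The space $V$ has a basis $e_x$, $x\in\Z+\frac12$, and the vacuum is the wedge product of the $e_x$ with $x<0$. We denote by $P$ the projection onto their span. We put
\[
\zeta(z)=e^{z/2}-e^{-z/2},\qquad \cS(z)=\zeta(z)/z,\qquad \mu(I)=\sum_{i\in I}\mu_i\quad\text{for } I\subseteq[n].
\]
The generating function of the Hurwitz numbers is the connected correlator
\[
H_{\vec\mu}(u):=\sum_{g\ge0}h_{g;\vec\mu}\,u^{2g-2+n+d}
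=\Big\langle e^{\alpha_1}e^{u\cF_2}\prod_{i=1}^n\frac{\alpha_{-\mu_i}}{\mu_i}\Big\rangle^{\!\circ}.
\]
It is an entire function of $u$. The standard commutation relations give
\[
\mathcal A_m:=e^{\alpha_1}e^{u\cF_2}\alpha_{-m}e^{-u\cF_2}e^{-\alpha_1}
=\sum_{k\ge0}\frac{\zeta(um)^k}{k!}\,\cE_{k-m}(um),
\]
and hence $\mu_1\cdots\mu_nH_{\vec\mu}(u)=\langle\mathcal A_{\mu_1}\cdots\mathcal A_{\mu_n}\rangle^\circ$.

Let $u>0$. For $z>0$ the constant $1/\zeta(z)$ in $\cE_0(z)$ equals $\sum_{x<0}e^{zx}$. Therefore $\mathcal A_m$ is the operator induced on the wedge space, without normal ordering, by the matrix
\begin{equation}\label{eq:am}
a_me_x=\sum_{k\ge0}\frac{\zeta(um)^k}{k!}\,e^{um\left(x+\frac{m-k}2\right)}e_{x+m-k}.
\end{equation}
This matrix is conjugate to the $m$-th power of the shift $e_x\mapsto e_{x+1}$, by a matrix independent of $m$. So $a_ma_{m'}=a_{m+m'}$.

\begin{lemma}\label{lem:cum}
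For $u>0$ we have
\[
\mu_1\cdots\mu_n\,H_{\vec\mu}(u)=\sum_{l=1}^n\frac{(-1)^{l-1}}{l}\sum_{(B_1,\dots,B_l)}
\Tr\big(Pa_{\mu(B_l)}\cdots Pa_{\mu(B_1)}\big),
\]
where the inner sum runs over the ordered partitions of $[n]$ into $l$ nonempty blocks.
\end{lemma}

\begin{proof}
The vacuum expectation of the exponential of an induced operator is a minor of the exponential of the matrix. Thus, as formal series in $t_1,\dots,t_n$,
\[
\log\Big\langle e^{\sum t_i\mathcal A_{\mu_i}}\Big\rangle^{\!\bullet}
=\Tr\log\Big(1+P\big(e^{\sum t_ia_{\mu_i}}-1\big)P\Big).
\]
Each coefficient on the right is a sum over closed paths that visit the negative half-line. Such paths have finitely many shapes, and translating a path downwards decreases its weight geometrically. So the sums converge absolutely, and the identity follows from its finite-dimensional version by truncation. Now take the coefficient of $t_1\cdots t_n$ and use $a_ma_{m'}=a_{m+m'}$.
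\end{proof}

\section{Hurwitz numbers and permutohedra}\label{sec:perm}

\subsection{The integral formula}

For a tuple $\vec\nu$ of positive integers, let $\Dir(\vec\nu)$ be the probability measure on the simplex $\{p\in\R_{\ge0}^n:\sum p_i=1\}$ with density proportional to $\prod p_i^{\nu_i-1}$. We write $p(I)=\sum_{i\in I}p_i$.

\begin{definition}
For $u>0$ and $0\le m\le d$ put $\phi_u(m)=(e^{um}-1)/(e^{ud}-1)$. Let
\[
Q_u=\big\{p\in\R^n:\ p([n])=1,\ \ p(I)\ge\phi_u(\mu(I))\text{ for all }I\subseteq[n]\big\},
\]
and let $\Pi(u)$ be the $\Dir(\vec\mu)$-measure of $Q_u$.
\end{definition}

Since $\phi_u$ is strictly convex, the function $I\mapsto\phi_u(\mu(I))$ is strictly supermodular. Hence $Q_u$ is combinatorially a permutohedron: its faces correspond to chains of proper nonempty subsets of $[n]$, and its vertices to orderings of $[n]$.

\begin{proposition}\label{prop:formula}
For $u>0$ we have
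\[
H_{\vec\mu}(u)=\frac{\zeta(ud)^{d-1}}{d!\,\mu_1\cdots\mu_n}\,\Pi(u).
\]
\end{proposition}

\begin{proof}
Fix $(B_1,\dots,B_l)$ in lemma~\ref{lem:cum}, and put $I_j=B_1\cup\dots\cup B_j$, $m_j=\mu(B_j)$ and $M_j=\mu(I_j)$. By \eqref{eq:am}, the trace is a sum over closed paths $x_0,\dots,x_l=x_0$ in the negative half-line. Here $x_j=x_0+M_j-K_j$, where $K_j=k_1+\dots+k_j$, $k_j\ge0$ and $K_l=d$. The weight of a path is
\[
\prod_{j=1}^l\frac{\zeta(um_j)^{k_j}}{k_j!}\,e^{um_j(x_{j-1}+x_j)/2}.
\]
Summation by parts gives
\[
\sum_j m_j\frac{x_{j-1}+x_j}2=dx_0-\frac{d^2}2+\sum_jk_j\frac{M_{j-1}+M_j}2 .
\]
Since $\zeta(um_j)e^{u(M_{j-1}+M_j)/2}=e^{uM_j}-e^{uM_{j-1}}$, the weight equals
\begin{equation}\label{eq:weight}
e^{udx_0}\,\zeta(ud)^d\prod_{j=1}^l\frac{\big(\phi_u(M_j)-\phi_u(M_{j-1})\big)^{k_j}}{k_j!}.
\end{equation}

The $l$ cyclic rotations of the blocks and the path are distinct and have equal weights. We cancel the factor $1/l$ by keeping one of them. We keep the rotation whose base point is the first maximum of the path reached on or after completing the step whose block contains $1$. Put $\vec\nu=(\mu_1+1,\mu_2,\dots,\mu_n)$. The chosen rotations are characterized by
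\begin{equation}\label{eq:cond}
K_j\ge\nu(I_j)\qquad\text{for }1\le j<l.
\end{equation}
Such a path stays negative exactly when $x_0<0$, and $\sum_{x_0<0}e^{udx_0}=1/\zeta(ud)$.

Take $d$ independent uniform points in $[0,1]$. The product in \eqref{eq:weight}, multiplied by $d!$, is the probability that exactly $K_j$ of them lie below $\phi_u(M_j)$ for each $j$. Condition \eqref{eq:cond} says that the $\nu(I_j)$-th smallest point lies below $\phi_u(M_j)$. These order statistics have the same joint law as the numbers $p(I_j)$ for $p\sim\Dir(\vec\nu)$. Define
\[
\varphi(I)=\phi_u(\mu(I))-p(I),\qquad \mathcal B(p)=\{I\subseteq[n]:\varphi(I)>0\}.
\]
Note that $\varphi(\emptyset)=\varphi([n])=0$. We have shown that
\[
\frac{d!\,\mu_1\cdots\mu_n}{\zeta(ud)^{d-1}}\,H_{\vec\mu}(u)
=\E_{p\sim\Dir(\vec\nu)}\sum_{\text{chains }\mathcal C\subseteq\mathcal B(p)}(-1)^{|\mathcal C|},
\]
where the empty chain is included.

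If $p\in Q_u$, then $\mathcal B(p)$ is empty and the inner sum is $1$. Otherwise let $I^*$ maximize $\varphi$. By supermodularity,
\[
\varphi(I\cup I^*)\ge\varphi(I)+\varphi(I^*)-\varphi(I\cap I^*)\ge\varphi(I),
\]
so $I\mapsto I\cup I^*$ preserves $\mathcal B(p)$. The inclusions $I\subseteq I\cup I^*\supseteq I^*$ contract the order complex of $\mathcal B(p)$ to a point, so the inner sum is $0$. Hence the expectation is the $\Dir(\vec\nu)$-measure of $Q_u$.

We could have increased any part $\mu_i$ instead of $\mu_1$. The resulting measure has density $dp_i/\mu_i$ with respect to $\Dir(\vec\mu)$. Averaging over $i$ with weights $\mu_i/d$ gives $\Pi(u)$.
\end{proof}

It is convenient to normalize the generating function as
\begin{equation}\label{eq:A}
A(u)=A_{\vec\mu}(u):=\sum_{g\ge0}\frac{h_{g;\vec\mu}}{h_{0;\vec\mu}}\,u^{2g}
=c_{\vec\mu}\,\cS(ud)^{d-1}\,\frac{\Pi(u)}{u^{n-1}} .
\end{equation}
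The last equality holds for $u>0$, with a constant $c_{\vec\mu}>0$.

\subsection{Two estimates}

\begin{lemma}\label{lem:laplace}
We have $|A(u)|\le A(\operatorname{Re}u)$ for all complex $u$.
\end{lemma}

\begin{proof}
Let $\cL$ be the class of functions $\int e^{ut}\,d\sigma(t)$, where $\sigma$ is a finite positive measure with compact support. Every member of $\cL$ satisfies the inequality, and $\cL$ is closed under sums and products. It suffices to show that $A$ agrees with a member of $\cL$ for $u>0$.

Let $X_u=(\zeta(ud)/u)\,Q_u$. By proposition~\ref{prop:formula}, $A(u)$ is a positive constant times
\begin{equation}\label{eq:intX}
u^{-(n-1)}\int_{X_u}\prod_{i=1}^nx_i^{\mu_i-1}\,dx .
\end{equation}
An ordering of $[n]$ cuts $[-d/2,d/2]$ into consecutive intervals $J_i$ of lengths $\mu_i$. The corresponding vertex of $X_u$ has coordinates $x_i=\int_{J_i}e^{ut}dt$, which belong to $\cL$.

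The facet indexed by $I$ is the zero set of $\ell_I(x)=x(I)-\int_{E_0}e^{ut}dt$, where $E_0$ is the initial interval of length $\mu(I)$. Put $E=\bigcup_{i\in I}J_i$. At the vertex above, integration by parts gives
\[
\ell_I(x)=u\int\Big(\big|E_0\cap(-\infty,t]\big|-\big|E\cap(-\infty,t]\big|\Big)e^{ut}\,dt ,
\]
and the integrand is nonnegative. So $\ell_I(x)/u\in\cL$ at every vertex. The same two properties hold at the average of the vertices of any face.

Use these averages to subdivide $X_u$ barycentrically. A maximal simplex is given by a list $I_1,\dots,I_{n-1}$ of the members of a maximal chain, in any order. Its vertices are the averages $b_0,\dots,b_{n-1}$, where $b_j$ belongs to the face $\ell_{I_1}=\dots=\ell_{I_j}=0$. The $\ell_{I_j}$ are unimodular affine coordinates, and the matrix $\ell_{I_j}(b_k)$ is triangular. So the volume of the simplex is $\prod_j\ell_{I_j}(b_{j-1})/(n-1)!$, which lies in $u^{n-1}\cL$. At fixed barycentric coordinates the integrand of \eqref{eq:intX} lies in $\cL$, with uniformly bounded support. Integrating over these coordinates and summing over the simplices proves the claim.
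\end{proof}

For the next estimate put $c=\vec\mu/d$ and $\delta_u(m)=m/d-\phi_u(m)$. Then
\begin{equation}\label{eq:Qc}
Q_u-c=\big\{w\in\R^n:\ w([n])=0,\ \ w(I)\ge-\delta_u(\mu(I))\text{ for all }I\big\}.
\end{equation}
The function $\phi_u$ is the distribution function of a random variable $T\in[0,d]$ with density proportional to $e^{ut}$. Therefore, for $0<m<d$,
\begin{equation}\label{eq:k}
k(u):=\partial_u\delta_u(m)
=\frac{\int_0^m\int_m^d(t-s)\,e^{u(s+t)}\,dt\,ds}{\big(\int_0^de^{ut}dt\big)^2}>0,
\qquad k(0)=\frac{m(d-m)}{2d}.
\end{equation}
The logarithmic derivative of the numerator lies in $[0,2d]$, and that of the denominator is $2\E T$. Since $d-\E T\le1/u$, we get
\begin{equation}\label{eq:logk}
|(\log k)'|\le2d,\qquad (\log k)'\le2/u .
\end{equation}

\begin{lemma}\label{lem:lip}
For $u>0$ and $\lambda\ge1$ we have $\Pi(u)\le\Pi(\lambda u)\le\lambda^{6n}\,\Pi(u)$.
\end{lemma}

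\begin{proof}
By \eqref{eq:logk} the function $k(u)/u^2$ is nonincreasing. So $\delta_u(m)=\int_0^uk\ge uk(u)/3$, which means that $\delta_u(m)/u^3$ is nonincreasing. With $\Lambda=\lambda^3$, equation \eqref{eq:Qc} gives
\[
Q_u\subseteq Q_{\lambda u}\subseteq c+\Lambda(Q_u-c).
\]
The first inclusion proves the lower bound.

Let $\rho$ be the density of $\Dir(\vec\mu)$, extended by zero outside the simplex. It is log-concave. Since $\sum\mu_i(p_i/c_i-1)=0$ on the simplex,
\[
\frac{\rho(p)}{\rho(c)}\le\exp\sum_i(\mu_i-1)\Big(\frac{p_i}{c_i}-1\Big)
=\exp\sum_i\Big(1-\frac{p_i}{c_i}\Big)\le e^n .
\]
For $p'=c+\Lambda(p-c)$ we obtain
\[
\rho(p)\ge\rho(p')^{1/\Lambda}\rho(c)^{1-1/\Lambda}\ge e^{-n(1-1/\Lambda)}\rho(p')\ge\Lambda^{-n}\rho(p').
\]
The map $p\mapsto p'$ has Jacobian $\Lambda^{n-1}$, so $\Pi(\lambda u)\le\Lambda^{2n}\Pi(u)$.
\end{proof}

\section{Log-concavity for $\psi$-classes}\label{sec:psi}

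For $s_1,\dots,s_n>0$ consider the $(n-1)$-dimensional polytope
\[
Z(\vec s\,)=\Big\{y\in\R^n:\ \sum_{i=1}^ns_iy_i=0,\ \ \sum_{i\in I}s_iy_i\ge-\tfrac12\,s(I)\big(|\vec s\,|-s(I)\big)\text{ for all }I\Big\}
\]
and the concave function
\[
\eta(y)=\frac{|\vec s\,|^3}{24}-\frac12\sum_{i=1}^ns_iy_i^2 .
\]
The vertices of $Z(\vec s\,)$ are obtained by cutting $[-|\vec s\,|/2,|\vec s\,|/2]$ into intervals of lengths $s_i$, in any order, and taking their midpoints $y_i$. Integrating $t^2$ over these intervals shows that $\eta=\sum s_i^3/24$ at every vertex. By concavity, $\eta>0$ on $Z(\vec s\,)$.

\begin{lemma}\label{lem:gauss}
For all $g\ge0$ and $n\ge1$,
\[
F_{g,n}(\vec s\,)=\frac{|\vec s\,|^{n-3}}{g!\,\vol Z(\vec s\,)}\int_{Z(\vec s\,)}\eta(y)^g\,dy .
\]
\end{lemma}

\begin{proof}
By homogeneity and continuity we may assume that the $s_i$ are integers. In \eqref{eq:A} substitute $p_i=(\mu_i/d)(1+uy_i)$. By \eqref{eq:Qc}--\eqref{eq:logk}, the polytope $Q_u$ becomes a polytope $Z_u$ with
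\[
e^{-2ud}Z(\vec\mu)\subseteq Z_u\subseteq e^{2ud}Z(\vec\mu).
\]
The condition $A(0)=1$ fixes the constant, and we get
\[
A_{\vec\mu}(u)=\frac{\cS(ud)^{d-1}}{\vol Z(\vec\mu)}\int_{Z_u}\prod_{i=1}^n(1+uy_i)^{\mu_i-1}\,dy .
\]

Take $\vec\mu=L\vec s$ and $u=tL^{-3/2}$ with $t>0$ fixed, and let $L\to\infty$. Then $ud\to0$, $Z(\vec\mu)=LZ(\vec s\,)$, and $\cS(ud)^{d-1}\to e^{t^2|\vec s\,|^3/24}$. Replace $y$ by $Ly$. Since $\sum s_iy_i=0$, the integrand tends uniformly to $\exp(-\frac12t^2\sum s_iy_i^2)$. Hence
\[
A_{L\vec s}\,(tL^{-3/2})\longrightarrow\frac1{\vol Z(\vec s\,)}\int_{Z(\vec s\,)}e^{t^2\eta(y)}\,dy .
\]
The functions on the left have nonnegative Taylor coefficients, so they are locally bounded for complex $t$. By Vitali's theorem their coefficients converge. By \eqref{eq:ELSV}, the coefficient of $t^{2g}$ tends to $F_{g,n}(\vec s\,)/|\vec s\,|^{n-3}$.
\end{proof}

\begin{theorem}[Log-concavity for $\psi$-classes]\label{thm:psi}
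Let $n\ge1$ and $s_1,\dots,s_n>0$. The sequence $(g+n-1)!\,F_{g,n}(\vec s\,)$, $g\ge0$, is log-concave. The sequence $g!\,F_{g,n}(\vec s\,)$ is log-convex, and strictly so if $n\ge2$. In particular, \eqref{eq:psi} holds for all $g\ge1$.
\end{theorem}

\begin{proof}
Write $Z=Z(\vec s\,)$. The second statement follows from lemma~\ref{lem:gauss} and the Cauchy--Schwarz inequality, because $\eta$ is not constant on $Z$ when $n\ge2$.

For the first statement we give the mixed-volume proof of the Berwald--Borell inequality. Fix $N$ and consider the following subsets of a space of dimension $N+n-1$:
\[
K=\{(y,z)\in Z\times\R^N:\ 0\le z_j\le\eta(y)\text{ for all }j\},\qquad K'=\{0\}\times[0,1]^N .
\]
The set $K$ is convex because $\eta$ is concave, and
\[
\vol(K+tK')=\int_Z(\eta(y)+t)^N\,dy\qquad(t\ge0).
\]
Let $V_g$ be the mixed volume of $g+n-1$ copies of $K$ and $N-g$ copies of $K'$. Comparing the coefficients of $t^{N-g}$ gives
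\[
V_g=\frac{N!}{(N+n-1)!}\cdot\frac{(g+n-1)!}{g!}\int_Z\eta(y)^g\,dy,\qquad 0\le g\le N .
\]
By lemma~\ref{lem:gauss}, $V_g$ is $(g+n-1)!\,F_{g,n}(\vec s\,)$ times a positive factor independent of $g$. The Alexandrov--Fenchel inequality~\cite[section 7.3]{Schn} states that $V_g^2\ge V_{g-1}V_{g+1}$ for $0<g<N$. Since $N$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}\label{rem:zeros}
If $\sum a_gt^g$ is a locally uniform limit of polynomials with only negative zeros, then $g!\,a_g$ is log-concave by Newton's inequalities. So for $n\ge2$ the series $\sum_gF_{g,n}(\vec s\,)t^g$ is never such a limit. Likewise, $H_{(1,1,1)}(u)=\frac43(\cosh u-1)^2(\cosh u+2)$ has zeros off the imaginary axis.
\end{remark}

\section{Log-concavity for Hurwitz numbers}\label{sec:hur}

\begin{theorem}[Log-concavity for Hurwitz numbers]\label{thm:hur}
There is an absolute constant $C$ with the following property. Let $\vec\mu$ have $n$ parts and sum $d\ge2$, and let $g\ge1$. Then
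\[
h_{g;\vec\mu}^2>h_{g-1;\vec\mu}\,h_{g+1;\vec\mu}
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $\max_i\mu_i>2(g+1)(g+2)(g+n)$;
\item[(ii)] $g\ge Cn^2$;
\item[(iii)] $\max_i\mu_i\ge Cn^6$.
\end{enumerate}
\end{theorem}

Case (iii) follows from the other two after enlarging $C$, since the bound in (i) is $O(n^6)$ for the genera not covered by (ii). We prove (i) and (ii) below.

\begin{corollary}
The proportion of permutations in $S_d$ whose cycle type $\vec\mu$ satisfies \eqref{eq:LC} for all $g\ge1$ tends to $1$ as $d\to\infty$.
\end{corollary}

\begin{proof}
With probability tending to $1$, a uniform permutation has $n\le2\log d$ cycles. Its longest cycle has length at least $d/n$, so case (iii) applies.
\end{proof}

\subsection{Profiles with a large part}

Assume that $\mu_1$ is the largest part.

\begin{lemma}\label{lem:hodge}
Suppose that $\binom{g+1}2\le\varepsilon\mu_1$ with $\varepsilon<1$. Then the integral in \eqref{eq:ELSV} equals $(1+\theta)F_{g,n}(\vec\mu)$, where $|\theta|\le\varepsilon/(1-\varepsilon)$.
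\end{lemma}

\begin{proof}
For $g=0$ we have $\theta=0$, so let $g\ge1$. We use three known facts.

First, the classes $\psi_i$ and the Hodge bundle are nef on $\Mbar_{g,n}$; see~\cite[section 4]{LX} for proofs and the original references.

Second, a Schur class of a nef bundle times a product of nef divisors has nonnegative degree. This is the theorem of Fulton and Lazarsfeld~\cite[chapter 8]{Laz}, applied on a projective variety that is a finite cover of the moduli stack. Both $\lambda_k$ and $\lambda_1^k-\lambda_k$ are nonnegative combinations of Schur classes.

Third, the class $\binom{g+1}2\psi_1-\lambda_1$ is effective. On $\Mbar_{g,1}$ with $g\ge2$ it is the sum of the Weierstrass divisor and a nonnegative combination of boundary divisors~\cite{Cuk}, and on $\Mbar_{1,1}$ it is zero. On $\Mbar_{g,n}$ the class $\psi_1$ exceeds its pull-back from $\Mbar_{g,1}$ by an effective divisor.

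Let $M$ be a monomial in the $\psi$-classes of degree $3g-3+n-k$. Replacing one factor $\lambda_1$ at a time, we get
\[
0\le\int\lambda_kM\le\int\lambda_1^kM\le\binom{g+1}2^{\!k}\int\psi_1^kM .
\]
Therefore
\[
0\le\int\frac{\lambda_k}{\prod(1-\mu_i\psi_i)}
\le\varepsilon^k\int\frac{(\mu_1\psi_1)^k}{\prod(1-\mu_i\psi_i)}
\le\varepsilon^kF_{g,n}(\vec\mu).
\]
The last step holds because the middle integral is a partial sum of the nonnegative terms of $F_{g,n}(\vec\mu)$. Now sum over $k\ge1$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:hur}, case (i)]
Put $\varepsilon=\binom{g+2}2/\mu_1$. The hypothesis says that $4\varepsilon<1/(g+n)$. We apply lemma~\ref{lem:hodge} in genera $g-1$, $g$ and $g+1$. The prefactor in \eqref{eq:ELSV} does not depend on the genus, and
\[
\frac{1-\varepsilon/(1-\varepsilon)}{1+\varepsilon/(1-\varepsilon)}=1-2\varepsilon .
\]
So theorem~\ref{thm:psi} gives
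\[
\frac{h_{g;\vec\mu}^2}{h_{g-1;\vec\mu}\,h_{g+1;\vec\mu}}
\ge\frac{g+n}{g+n-1}\,(1-2\varepsilon)^2
\ge\frac{g+n}{g+n-1}\,(1-4\varepsilon)>1 .\qedhere
\]
\end{proof}

\subsection{Large genus}

\begin{proof}[Proof of theorem~\ref{thm:hur}, case (ii)]
It suffices to consider an arbitrary sequence of pairs $(g,\vec\mu)$ with $d\ge2$ and $g/n^2\to\infty$, and to show that \eqref{eq:LC} holds for all but finitely many of its terms. All limits below are taken along this sequence. We may assume that $g\ge2n$.

For $u>0$ let $G$ be the random variable with
\[
\pi_j:=\mathbb P(G=j)=\frac{h_{j;\vec\mu}\,u^{2j}}{h_{0;\vec\mu}\,A(u)} .
\]
We will choose $u$ so that $2\pi_g>\pi_{g-1}+\pi_{g+1}$. This implies $\pi_g^2>\pi_{g-1}\pi_{g+1}$, which is \eqref{eq:LC}.

We compare $G$ with the random variable $G_0$ defined in the same way from
\[
\Phi(u)=\cS(ud)^{d-1}=\prod_{k\ge1}\Big(1+\frac{u^2d^2}{4\pi^2k^2}\Big)^{d-1}.
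\]
By the product formula, $G_0$ is a sum of independent Bernoulli variables. With $w=ud/2$, its mean and variance are
\[
m=\frac{d-1}2\,(w\coth w-1),\qquad
v=\frac{d-1}4\Big(w\coth w-\frac{w^2}{\sinh^2w}\Big).
\]
We choose $u$ so that $m=g$. Then $g/2\le v\le g$. The lower bound follows from $w\le\sinh w$, and the upper bound holds for any sum of independent Bernoulli variables.

We first show that $G$ is asymptotically normal. For real $s$, equation \eqref{eq:A} and lemma~\ref{lem:lip} give
\[
\big|\log\E e^{sG}-\log\E e^{sG_0}\big|\le4n|s| .
\]
For $|s|\le1$ we also have $\log\E e^{s(G_0-g)}=vs^2/2+O(v|s|^3)$, with an absolute implied constant. Put $s=\tau/\sqrt v$ with $\tau$ fixed. Since $v\to\infty$ and $n/\sqrt v\to0$, the moment generating function of $(G-g)/\sqrt v$ tends to $e^{\tau^2/2}$. So this variable converges in law to a standard Gaussian. In terms of $\chi(\theta)=\E e^{i\theta(G-g)}$,
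\begin{equation}\label{eq:clt}
\chi(\tau/\sqrt v\,)\longrightarrow e^{-\tau^2/2}\qquad\text{for every real }\tau .
\end{equation}

Next we bound $\chi$ on $[-\pi,\pi]$. By lemma~\ref{lem:laplace},
\[
|\chi(\theta)|=\frac{|A(ue^{i\theta/2})|}{A(u)}\le\frac{A(\lambda u)}{A(u)},
\qquad\lambda=\cos(\theta/2).
\]
Suppose that $\frac12\le\lambda^2\le1$. The product formula gives $\Phi(\lambda u)/\Phi(u)\le e^{-(1-\lambda^2)g}$. Moreover $\Pi(\lambda u)\le\Pi(u)$ and $\lambda^{-(n-1)}\le e^{(1-\lambda^2)n}$. Hence
\[
\frac{A(\lambda u)}{A(u)}\le e^{-(1-\lambda^2)(g-n)} .
\]
For $\lambda^2\le\frac12$ we use the bound at $\lambda^2=\frac12$, since $A$ is increasing on $[0,\infty)$. On $[-\pi,\pi]$ we have $\min\{\sin^2(\theta/2),\frac12\}\ge\theta^2/(2\pi^2)$. As $g-n\ge g/2\ge v/2$, this yields
\begin{equation}\label{eq:dom}
|\chi(\theta)|\le e^{-v\theta^2/(4\pi^2)}\qquad(|\theta|\le\pi).
\end{equation}

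Finally, Fourier inversion gives
\[
2\pi_g-\pi_{g-1}-\pi_{g+1}=\frac1{2\pi}\int_{-\pi}^{\pi}(2-2\cos\theta)\,\chi(\theta)\,d\theta .
\]
Substitute $\theta=\tau/\sqrt v$. By \eqref{eq:clt}, \eqref{eq:dom} and dominated convergence,
\[
v^{3/2}\,(2\pi_g-\pi_{g-1}-\pi_{g+1})\longrightarrow
\frac1{2\pi}\int_{\R}\tau^2e^{-\tau^2/2}\,d\tau>0 .
\]
This completes the proof of the theorem.
\end{proof}

\section{Orbifold Hurwitz numbers}\label{sec:orb}

The polynomials $F_{g,n}$ also govern the leading terms of the quasi-polynomials of~\cite{KLS}. So theorem~\ref{thm:psi} has a consequence for all three families studied there. It is weaker than theorem~\ref{thm:hur}, because the genus is fixed.

\begin{corollary}
Let $h_g$ denote the connected usual, monotone or strictly monotone $r$-orbifold Hurwitz number with profile $\vec\mu$, where $r\ge2$ in the last case. Fix $r$, $n$, $\varepsilon>0$ and $g\ge1$ with $2g-4+n>0$. If $d$ is a sufficiently large multiple of $r$ and all $\mu_i\ge\varepsilon d$, then $h_g^2>h_{g-1}h_{g+1}$.
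\end{corollary}

\begin{proof}
The three families satisfy the topological recursion, by~\cite{BHLM,DLN}, \cite{KPS} and~\cite{DOPS} respectively. The curves are
\[
x=\log z-z^r,\qquad x=z(1-z^r),\qquad x=z^{r-1}+z^{-1},
\]
and the expansion variables are $X=e^x$, $X=x$ and $X=x^{-1}$. In each case there are $r$ simple critical points $p_\alpha$. Their images $X_\alpha$ are the singularities of $z(X)$ on its circle of convergence.

Let $j\in\{g-1,g,g+1\}$. As in~\cite[section 6]{KLS}, the numbers $h_j$ are the coefficients of $\prod X_i^{\mu_i}$ in
\[
\sum_{\vec\alpha}P_{\vec\alpha}\Big(\frac d{dx_1},\dots,\frac d{dx_n}\Big)\prod_{i=1}^n\frac1{z_i-p_{\alpha_i}},
\qquad\deg P_{\vec\alpha}\le3j-3+n .
\]
By Eynard's formula~\cite{Ey}, the part of $P_{\vec\alpha}$ of degree $3j-3+n$ vanishes unless all $\alpha_i$ equal a single $\alpha$. In that case it is $a_\alpha b_\alpha^{\,j}F_{j,n}$, where $a_\alpha$ and $b_\alpha$ are nonzero and do not depend on $j$.

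The function $z(X)$ has a square-root singularity at $X_\alpha$. So the coefficient of $X^\mu$ in $(d/dx)^k(z-p_\alpha)^{-1}$ is
\[
c_\alpha(\gamma_\alpha\mu)^k\mu^{-1/2}X_\alpha^{-\mu}\big(1+O(1/\mu)\big),
\]
with nonzero constants $c_\alpha$ and $\gamma_\alpha$. The rotation $z\mapsto e^{2\pi i/r}z$ preserves the correlation differentials, permutes the $p_\alpha$ cyclically, and multiplies $X$ by $e^{2\pi i/r}$. Since $r$ divides $d$, the $r$ leading contributions are equal. Thus
\[
h_j=c(\vec\mu)\,\kappa^j\big(F_{j,n}(\vec\mu)+O(d^{3j-4+n})\big),
\]
where $c(\vec\mu)$ and $\kappa$ are nonzero and do not depend on $j$. As $F_{j,n}(\vec\mu)$ has order $d^{3j-3+n}$, the ratio $h_g^2/(h_{g-1}h_{g+1})$ differs by $O(1/d)$ from the ratio in \eqref{eq:psi}. The latter is at least $1+1/(g+n-1)$.
\end{proof}

\end{document}
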